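\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\inter}{\operatorname{int}}

\title{Infinitely Many Moduli Before\\ the Dissipative Boundary of Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hazard, Martens and Tresser found infinitely many moduli of stability among area-contracting H\'enon-like maps on the boundary of chaos, and conjectured that this cannot happen in the interior of the set of zero-entropy maps. We show that it does happen there, arbitrarily $C^\infty$-close to every strongly dissipative infinitely renormalisable map. For the $C^1$-neighbourhoods used in their definition, it happens at quadratic H\'enon maps. We also strengthen the conclusion in two ways. The topological types near our examples are not exhausted by any countable union of sets of metric order zero, and this threshold is sharp. Nor can they be classified by countable structures, so even countably many real Borel invariants do not suffice. The proof creates arcs of heteroclinic tangency by $C^\infty$-small perturbations that keep the entropy zero.
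\end{abstract}

\section{Introduction}

Our main result is the following.

\begin{thm}[Infinite modulus in the interior of zero entropy]\label{thm:main}
Let $F_0$ be a strongly dissipative, infinitely renormalisable H\'enon-like diffeomorphism. Arbitrarily $C^\infty$-close to $F_0$ there is an area-contracting H\'enon-like map $F$ which has a finite hyperbolic non-wandering set and lies in the $C^1$-interior of the set of maps with zero entropy, and such that every $C^\infty$-neighbourhood $\V$ of $F$ has two properties.
\begin{enumerate}
\item[(i)] No thin set of maps contains all the topological types that occur in $\V$.
\item[(ii)] The topological types in $\V$ cannot be classified by countable structures. In particular, no sequence of real-valued Borel invariants is complete on $\V$.
\end{enumerate}
\end{thm}

The hypothesis on $F_0$ means that it belongs to the analytic class $\I$ of \cite{CLM,LM}, recalled in Subsection~\ref{sub:renorm}. A set of Lipschitz maps is \emph{thin} if it is a countable union of sets, each of which can be covered by $\exp(\e^{-o(1)})$ uniform balls of radius $\e$ as $\e\to0$. Every H\"older family of $C^1$-maps with finitely many parameters is thin. So is every $\sigma$-compact set of $C^\infty$-maps, and hence every continuous family of $C^\infty$-maps with finitely many parameters. The exponent $o(1)$ cannot be replaced by any positive constant. These facts are collected in Appendix~\ref{app}.

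Let us place the theorem in context. Palis \cite{Palis} discovered that a tangency between invariant manifolds of saddles carries a real-valued topological invariant. Lyubich and Martens \cite{LM} found such tangencies among zero-entropy H\'enon maps. Hazard, Martens and Tresser \cite{HMT} combined tangencies from many levels of renormalisation, one modulus for each, and concluded that the zero-entropy H\'enon-like maps have infinitely many moduli. Their zero-entropy examples have infinitely many periodic orbits and lie on the boundary of chaos. They left open the following question, the fourth in their paper, and conjectured a negative answer.

\medskip
\noindent\emph{Can a uniformly area-contracting embedding of the disk have infinitely many moduli while all nearby maps have zero entropy?}
\medskip

Theorem~\ref{thm:main} answers it affirmatively. In \cite{HMT} a map has infinitely many moduli when no $C^1$-family with finitely many parameters contains all the types in a $C^1$-neighbourhood of it. With this definition, examples occur in the H\'enon family itself.

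\begin{thm}[Quadratic maps]\label{thm:quad}
Every infinitely renormalisable map $(x,y)\mapsto(c-x^2-by,x)$ with $b>0$ small is a limit of quadratic maps which have a finite hyperbolic non-wandering set, lie in the $C^1$-interior of the set of maps with zero entropy, and all of whose $C^1$-neighbourhoods have properties (i) and (ii).
\end{thm}

We also sharpen the theorem of \cite{HMT} in its original setting.

\begin{thm}[On the boundary]\label{thm:bdry}
Let $F_0\in\I$, let $\V$ be a $C^\infty$-neighbourhood of $F_0$, and let $\K$ be thin. Then $\V$ contains a H\'enon-like map of zero entropy, equal to a member of $\I$ near its Cantor attractor, whose topological type does not occur in $\K$.
\end{thm}

Several earlier results are close to ours. On closed surfaces, de Melo and van Strien \cite{dMvS} characterised the Axiom~A diffeomorphisms without cycles that have finitely many moduli. Their criterion shows that a finite hyperbolic non-wandering set is compatible with infinitely many moduli in the classical sense. Together with \cite{LM}, it already points to a positive answer to the question above. It does not give (i) or (ii).

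For general $C^\infty$ surface diffeomorphisms, Foreman and Gorodetski \cite{FG} ruled out complete numerical invariants. Peng \cite{Peng} ruled out classification by countable structures, using Hjorth's theory of turbulence \cite{Hjorth}, as we do. Peng's examples have open sets of periodic points. Ours are $\Omega$-stable, so they also bear on Foreman's question \cite{Open} about the complexity of conjugacy for Axiom~A systems; see Remark~\ref{rmk:sphere}.

Our first step is to produce whole arcs of tangency. In Newhouse domains this is due to Gonchenko, Turaev and Shilnikov \cite{GTS}; see also \cite{MT}. We use their mechanism for raising the order of a tangency. There the supply of tangencies comes from a horseshoe, while here it comes from the period-doubling cascade.

Our results have limits. The perturbations are smooth but not analytic. For (i) this is unavoidable, since the analytic maps form a thin set. We do not prove Theorem~\ref{thm:quad} for $C^2$-neighbourhoods, nor property (ii) within the infinitely renormalisable maps, and we do not decide whether conjugacy on a small $\V$ is a Borel relation.

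Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:main} we create an arc of tangency, unfold it into an oscillating curve, and study when two such unfoldings are conjugate.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Conventions}

Let $B\subset\RR^2$ be a closed rectangle. Let $\HH$ be the space of $C^\infty$-embeddings $F\colon B\to\inter B$ of the form $F(x,y)=(\phi(x,y),x)$ with $0<\det DF<1$. Neighbourhoods are taken in $\HH$. The maps we construct are small perturbations of maps $(f(x)-\e(x,y),x)$ with $f$ unimodal and $\e$ small, so they are H\'enon-like in the usual sense. If $g$ is a diffeomorphism of $B$ that is $C^1$-close to the identity and preserves each vertical line, then $F\circ g\in\HH$. We put $\Lambda(F)=\bigcap_{k\ge0}F^k(B)$, and $\|\cdot\|$ denotes the uniform norm.

Conjugacy may mean conjugacy by a homeomorphism of $B$, or conjugacy between neighbourhoods of the sets $\Lambda$. Our results hold for both. The conjugacies we construct are homeomorphisms of $B$, and when we exclude conjugacy we exclude the following weaker relation.

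\begin{defn}
A map $G\colon B\to\RR^2$ \emph{realises} $F\in\HH$ if there are a compact neighbourhood $D$ of $\Lambda(F)$ with $F(D)\subset D$ and a continuous injection $h\colon D\to B$ with $h\circ F=G\circ h$.
\end{defn}

An equivalence relation is \emph{classifiable by countable structures} if it is Borel reducible to isomorphism of countable structures. Equality on $\RR^\NN$ is an example. We need the following consequence of the turbulence of the action of $\ell^1$ on $\RR^\NN$.

\begin{thm}[Hjorth {\cite[Chapter 3]{Hjorth}}]\label{thm:hjorth}
Suppose that a Borel map assigns a countable structure to each $s\in\RR^\NN$, and that the structures assigned to $s$ and $s'$ are isomorphic whenever $s-s'\in\ell^1$. Then it maps a comeagre set into a single isomorphism class.
\end{thm}

\subsection{Cascades}\label{sub:casc}

\begin{defn}
A map $F\in\HH$ is a \emph{cascade} if its chain recurrence classes are hyperbolic saddle cycles $P_1,P_2,\dots$, where $P_i$ has period $2^{i-1}$, together with one more class $\OO$, and the following hold.
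\begin{enumerate}
\item[(a)] No chain leads from $\OO$ to any $P_i$, or from $P_j$ to $P_i$ with $i<j$.
\item[(b)] For consecutive saddles, $W^u(P_i)$ meets $W^s(P_{i+1})$ transversally at some point.
\item[(c)] Either there are finitely many $P_i$ and $\OO$ is a hyperbolic sink, or there are infinitely many and $F|\OO$ is the dyadic adding machine.
\end{enumerate}
The cascade is called \emph{finite} or \emph{infinite} accordingly.
\end{defn}

Cascades have zero entropy. A \emph{trap} is a nonempty compact set $T$ with $F(T)\subset\inter T$. We use the following standard consequences of the theory of filtrations \cite{Conley,Shub}. The class $\OO$ has arbitrarily small neighbourhoods that are traps. The saddles outside a trap $T$ are $P_1,\dots,P_M$ for some finite $M$. For all $C^1$-nearby maps $T$ is still a trap, the chain classes outside $T$ are the continuations of these saddles, and (a) and (b) persist for them. In particular, \emph{finite cascades form a $C^1$-open set}.

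\subsection{Infinitely Renormalisable Maps}\label{sub:renorm}

Let $\I$ be the set of maps with positive Jacobian in the class $\I_\Omega(\bar\e)$ of \cite{CLM,LM}. These are the infinitely renormalisable maps $(f(x)-\e(x,y),x)$ that extend holomorphically to a fixed bidisk $\Omega$ on which $|\e|\le\bar\e$, where $\bar\e$ is small. We work near one such map, and take for $B$ a trapping rectangle slightly larger than its dynamical square. Thus $B$ contains the flip fixed point but not the other one. The quadratic maps in $\I$ form a curve $\mathcal W$ parametrised by the Jacobian. We write $b(F)$ for the average Jacobian of $F\in\I$ on its Cantor attractor.

We need four facts from renormalisation theory.

\begin{enumerate}
\item[(R1)] Every $F\in\I$ is an infinite cascade. The non-wandering set, and the nested trapping regions that order the saddles, are described in \cite{GST} and \cite[\S4]{LM}.

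\item[(R2)] The set $\I_\Omega(\bar\e)$ is the stable manifold, of codimension one, of a hyperbolic fixed point of renormalisation. It is accumulated by the $n$ times renormalisable maps with a hyperbolic sink of period $2^n$, which are finite cascades. In the quadratic family, every compact arc of $\mathcal W$ is a uniform limit of arcs of such maps, with $n\to\infty$ \cite{CLM,LM}.

\item[(R3)] The average Jacobian is analytic along analytic families in $\I$ \cite[\S6]{CLM}. Consequently each $F\in\I$ is the endpoint of arbitrarily short paths in $\I$ along which $b$ is not constant. Indeed, by (R2) we may replace $\e$ by $t\e$, $0<t\le1$, and remain in $\I$ by an analytic correction of $f$. Along this path $b\to0$ as $t\to0$.

\item[(R4)] In \cite{LM}, an $n$ times renormalisable map is given a compact arc $A_m\subset W^u(P_m)$ and a nearly vertical curve $M_{m,n}\subset W^s(P_n)$ crossing the $m$-th renormalisation box, for $m<n$. Both depend continuously on the map. The curves $M_{m,n}$ are ordered from right to left as $n$ increases, and the ends of $A_m$ lie to the left of all of them. For $F\in\I$, let $k_m(F)$ be the least $k$ for which $M_{m,m+k}$ meets $A_m$. Then
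\[
\lim_{m\to\infty}2^{-m}k_m(F)=\frac{\log b(F)}{2\log\sigma},
\]
where $\sigma$ is the period-doubling scaling ratio. See also \cite[\S2.4]{HMT}.
\end{enumerate}

The next lemma is the argument of \cite{LM,HMT}, in a form that is stable under perturbation.

\begin{lem}\label{lem:cross}
Let $F',F''\in\I$ have different average Jacobians and let $M\in\NN$. There are $n>m>M$ such that every path of $n$ times renormalisable analytic maps, starting close enough to $F'$ and ending close enough to $F''$, contains a map for which $W^u(P_m)$ is tangent to $W^s(P_n)$.
\end{lem}

\begin{proof}
By (R4), for large $m$ we can choose $n$ with $n-m$ strictly between $k_m(F')$ and $k_m(F'')$. For one of the two maps $A_m$ is disjoint from $M_{m,n}$. For the other it has points on both sides of $M_{m,n}$. Both conditions are open. Follow the path from the end where the curves are disjoint. Their first contact is one-sided and interior to both curves, so it is a tangency.
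\end{proof}

\subsection{Adjusting Saddle Connections}\label{sub:adjust}

Two curves have a tangency of \emph{order at least $k$} if, as graphs over a common coordinate, they have the same $k$-jet at a point. A \emph{band} is a non-trivial arc in $W^u(P_i)\cap W^s(P_j)$ with $i<j$.

Let $z$ be a point of tangency of $W^u(P_i)$ and $W^s(P_j)$ for a cascade $F$. Since $DF$ sends vertical vectors to horizontal ones, we may assume that the common tangent is not vertical, after replacing $z$ by $F(z)$ if necessary. Since $z$ is not chain recurrent, there are a trap $T$ and an arbitrarily small box $W$ about $z$ with $W\cap T=\emptyset$ and $F(W)\subset\inter T$. Every orbit of $F$, or of a nearby map, meets $W$ at most once.

Near $z$ the unstable and stable arcs are graphs $y=u(x)$ and $y=v(x)$. Let $\chi$ be a cut-off function supported in $W$ and equal to $1$ near $z$. For a small smooth function $\varphi$, consider
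\begin{equation}\label{eq:shear}
F\circ g,\qquad g(x,y)=(x,\,y+\chi(x,y)\varphi(x)).
\end{equation}
This is again a cascade, and it equals $F$ near $\OO$. Inside $W$ the unstable manifolds are unchanged, and the stable manifolds are replaced by their preimages under $g$. Thus $v$ becomes $v-\varphi$ near $z$, and the unstable arc leaving $W$ is the $F$-image of the graph of $u+\varphi$. Either arc can therefore be moved to any prescribed nearby curve. If $W$ is small, any finite set of other orbits of tangency is unaffected.

\begin{lem}\label{lem:adjust}
Let a cascade have a tangency of order at least $k$ between $W^u(P_i)$ and $W^s(P_j)$. Perturbations of the form \eqref{eq:shear} achieve each of the following.
\begin{enumerate}
\item[(a)] After a $C^\infty$-small change of the map, a $C^\infty$-small perturbation restores a tangency of order at least $k$.
\item[(b)] If $i'\le i$ and $j'\ge j$, an arbitrarily $C^\infty$-small perturbation gives a tangency of order at least $k$ between $W^u(P_{i'})$ and $W^s(P_{j'})$. If the original tangency is a band, so is the new one.
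\item[(c)] An arbitrarily $C^k$-small perturbation gives a band.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) the relevant manifolds contain graphs $u',v'$ that are $C^\infty$-close to $u,v$, by continuous dependence. In (b) the same is true by the inclination lemma and the transverse connections between consecutive saddles. In both cases take $\varphi=(v'-u')-(v-u)$. For (c), take $\varphi$ to be $v-u$ multiplied by a cut-off function on a $\delta$-interval about the tangency. Since the $k$-jet of $v-u$ vanishes there, $\|\varphi\|_{C^k}=O(\delta)$.
\end{proof}

\section{The Main Construction}\label{sec:main}

The proof has three steps.
\begin{enumerate}
\item[(A)] We create a band by a $C^\infty$-small perturbation of any map in $\I$.
\item[(B)] We unfold a band into infinitely many bumps, and show that any conjugacy approximately preserves the heights of all but finitely many of them. A counting argument then gives (i).
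\item[(C)] In a finite cascade, we show that sufficiently small changes of all the heights do not alter the topological type. Together with (B), this gives (ii).
\end{enumerate}

\subsection{Construction of a Band}

Let $\I^+$ be the set of infinite cascades that coincide with some member of $\I$ near their common Cantor attractor.

\begin{thm}\label{thm:band}
Every $C^\infty$-neighbourhood of a map $F_0\in\I$ contains a map in $\I^+$ with a band, and a finite cascade with a band.
\end{thm}

We begin with a variant of the Interpolation Lemma of \cite{HMT}.

\begin{lem}\label{lem:graft}
Let $G\in\I^+$ coincide with $F\in\I$ near $\OO$, and let $Z$ be a compact set disjoint from $\OO$. There is a trap $T$ of $F$ with the following property. For every cascade $F'$ close enough to $F$ there is a cascade $G'$ equal to $F'$ on $T$ and to $G$ near $Z$. Moreover, $G'\to G$ in $C^\infty$ as $F'\to F$.
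\end{lem}

\begin{proof}
Choose a small trap $T$ and a cut-off function $\chi$ that equals $1$ on $T$ and is supported away from $Z$, in the region where $G=F$. Put $G'=G+\chi\cdot(F'-F)$. Let $T'\subset T$ be a smaller trap such that $T\setminus T'$ contains a saddle cycle. Outside $T'$, the chain classes of $G$, their order and their transverse connections persist for $G'$. Inside the trap $T$ they are those of $F'$. Hence $G'$ is a cascade.
\end{proof}

The next lemma is the mechanism of \cite{GTS}. We include a proof, since our perturbations must stay in $\HH$.

\begin{lem}\label{lem:raise}
Let $i<j<l$. Suppose a cascade has a tangency of order at least $k$ between $W^u(P_i)$ and $W^s(P_j)$, and a tangency between $W^u(P_j)$ and $W^s(P_l)$. Then an arbitrarily $C^\infty$-small perturbation, supported away from $\OO$, has a tangency of order at least $k+1$ between $W^u(P_i)$ and $W^s(P_l)$. Finitely many other tangencies can be kept.
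\end{lem}

\begin{proof}
We first make $P_j$ non-resonant. Near a point $(x_0,y_0)\in P_j$, precompose with $(x,y)\mapsto(x,y+s\chi(x,y)(y-y_0))$, where $\chi$ is a cut-off function. This multiplies the derivative of the return map by $\operatorname{diag}(1,1+s)$. If $\lambda_1,\lambda_2$ are the eigenvalues of the product and $c,d\ge1$ are integers, then
\[
(\lambda_1^c\lambda_2^d-1)(\lambda_1^d\lambda_2^c-1)
\]
is a polynomial in $s$ that equals $1$ at $s=-1$. So only countably many values of $s$ give a resonance. Choose a small non-resonant $s$ and restore the tangencies by Lemma~\ref{lem:adjust}(a). Using \eqref{eq:shear}, make the first tangency of order exactly $k$ and the second of order exactly $1$.

By Sternberg's theorem \cite{Sternberg}, there are $C^\infty$ coordinates near a point of $P_j$ in which the square of the return map is $L(X,Y)=(\lambda X,\mu Y)$, with $0<\lambda<1<\mu$. We take the chart small enough to avoid the boxes in which the two tangencies are adjusted. In this chart $W^u(P_i)$ and $W^s(P_l)$ contain the respective graphs
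\[
Y=c\,(X-X_0)^{k+1}+\cdots,\qquad X=\theta(Y)=a\,(Y-Y_0)^2+\cdots,
\]
where $c,X_0,Y_0\neq0$. After changing the sign of $X$ we may assume $a>0$. By Subsection~\ref{sub:adjust}, we are free to add a small polynomial to the first function and a small constant $\nu$ to the second.

The two inverse branches $\psi_\pm(t)$ of $\theta$ are smooth functions of $\sqrt t$. As $t\downarrow0$,
\[
\psi_\pm^{(h)}(t)=\pm c_h\,t^{1/2-h}(1+o(1)),\qquad c_h\neq0,\quad h\ge1 .
\]
Take $\nu=\lambda^n(X_0-\omega)$ with $0<\omega\le1$. The $L^n$-preimage of the curve $X=\theta(Y)+\nu$ contains the graphs
\[
Y=\mu^{-n}\psi_\pm\bigl(\lambda^n(X-X_0+\omega)\bigr)
\]
near $X_0$. Their derivatives at $X_0$ are $d_0=O(\mu^{-n})$ and
\[
d_h=\pm c_h\,\mu^{-n}\lambda^{n/2}\,\omega^{1/2-h}(1+o(1)),\qquad h\geq 1,
\]
uniformly in $\omega$ as $n\to\infty$.

Choose the branch for which $d_{k+1}$ has the sign of $c$. For large $n$ the number $|d_{k+1}|$ is small at $\omega=1$ and tends to infinity as $\omega\to0$. So $d_{k+1}=(k+1)!\,c$ for some $\omega=\omega_n$, and necessarily $\omega_n\to0$. For $1\le h\le k$ we then have $d_h=O(\omega_n^{k+1-h})\to0$. Adding $\sum_{h\le k}d_h(X-X_0)^h/h!$ to the first graph makes the two $(k+1)$-jets equal. Both this polynomial and $\nu$ tend to zero as $n\to\infty$.
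\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
We may assume that the neighbourhood is $C^r$-open for some finite $r$. We first find in it a map $G\in\I^+$ with tangencies between $W^u(P_{m_i})$ and $W^s(P_{n_i})$, where
\[
m_1<n_1<m_2<n_2<\dots<m_r<n_r .
\]
Start from $G=F_0$, and suppose that the first few tangencies have been found. Let $Z$ be the closure of their orbits, let $F\in\I$ agree with $G$ near $\OO$, and let $T$ be given by Lemma~\ref{lem:graft}. By (R3) and Lemma~\ref{lem:cross}, there is $F'\in\I$ arbitrarily close to $F$ with a tangency between $W^u(P_m)$ and $W^s(P_n)$, where $m$ is as large as we wish. For large $m$ the orbit of this tangency lies in $\inter T$. The map $G'$ of Lemma~\ref{lem:graft} has both the old tangencies and the new one. This completes the induction.

Now suppose that, for some $k<r$, we have a tangency of order at least $k$ between $W^u(P_{m_1})$ and $W^s(P_{n_k})$, together with the tangencies numbered $k+1,\dots,r$. This holds for $k=1$. Lemma~\ref{lem:adjust}(b) lets us replace $P_{n_k}$ by $P_{m_{k+1}}$. Lemma~\ref{lem:raise} then gives a tangency of order at least $k+1$ between $W^u(P_{m_1})$ and $W^s(P_{n_{k+1}})$. We eventually reach order at least $r$, and Lemma~\ref{lem:adjust}(c) gives a band. All these perturbations are supported away from $\OO$, so the resulting map is in $\I^+$.

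Finally, apply Lemma~\ref{lem:graft} once more, with $Z$ the closure of the orbit of the band and with $F'$ a finite cascade provided by (R2).
\end{proof}

\subsection{Construction of the Oscillating Family}\label{sub:family}

Let $F$ be a cascade with a band in $W^u(p)\cap W^s(q)$, where $p$ and $q$ are saddle points. Let $e$ be twice a common multiple of their periods. By Hartman's theorem \cite{Hartman}, $F^e$ is linear in $C^1$ charts about $p$ and $q$. Let $\lambda\in(0,1)$ be its contracting eigenvalue at $p$, and $\mu>1$ its expanding eigenvalue at $q$.

Take a box $W$ about an interior point of the band, as in Subsection~\ref{sub:adjust}. Choose coordinates on it, preserving vertical lines, in which $W=[-2,3]\times[-1,1]$ and the band is $\{y=0\}$. For a large multiple $k_0$ of $e$, and after narrowing $W$, the sets $F^{-k_0}(W)$ and $F^{k_0}(W)$ lie in the middle halves of the two charts. Let $X$ be the contracting coordinate of $F^{-k_0}$ and $Y$ the expanding coordinate of $F^{k_0}$. These are $C^1$ functions on $W$. Narrowing $W$ further if necessary, we have
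\begin{equation}\label{eq:XY}
X=\alpha(x,y)\,y,\qquad Y=\beta(x,y)\,y,
\end{equation}
with $\alpha$ and $\beta$ continuous and nowhere zero.

Fix a smooth function $\chi(y)$ supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. For a $C^1$-small smooth function $\gamma$ supported in $[0,1]$, put
\[
g_\gamma(x,y)=(x,\,y+\chi(y)\gamma(x)),\qquad F_\gamma=F\circ g_\gamma .
\]
Our first lemma says that heights of size $t$ can be read from orbit segments of length $O(\log(1/t))$, observed with a fixed precision.

\begin{lem}\label{lem:shadow}
For each $\eta>0$ there are $\delta,t_0,C>0$ with the following property. Let $\gamma,\gamma'$ be as above, and let $0<t<t_0$, $T\ge C\log(1/t)$ and $x\in[-1,2]$. Let $(w_k)_{|k|\le T}$ be an orbit of $F_{\gamma'}$ with
\[
|w_k-F_\gamma^k(x,0)|<\delta\qquad(|k|\le T).
\]
Then $w_0=(x',y')\in W$ and $|x'-x|<\frac12$. Moreover,
\[
\min\bigl(|\gamma(x)|,|\gamma'(x')|\bigr)\le2t\quad\Longrightarrow\quad|\gamma(x)-\gamma'(x')|\le\eta t .
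\]
\end{lem}

\begin{proof}
The first assertion holds when $\delta$ is small. Both orbits then meet $W$ only at time $0$, so all their other steps are given by $F$.

The points $w_{-k_0-ej}$, $j\ge0$, lie in the chart at $p$. Hence $|X(w_0)|=O(\lambda^{T/e})$. For large $C$, \eqref{eq:XY} gives $|y'|\le t^2$. Put
\[
\zeta=g_\gamma(x,0)=(x,\gamma(x)),\qquad\zeta'=g_{\gamma'}(w_0)=(x',y'+\gamma'(x')).
\]
By assumption, one of these points has height at most $3t$ in absolute value.

Let $n$ be the largest integer such that $3t\mu^n\max|\beta|$ is at most half the radius of the chart at $q$. Then $\mu^nt$ is bounded below, and $k_0+en\le T$ if $C$ is large. At the times $k_0+ej$, $0\le j\le n$, one orbit stays in the middle half of that chart, so the other stays in the chart. Comparing them at time $k_0+en$ gives $\mu^n|Y(\zeta)-Y(\zeta')|=O(\delta)$, that is,
\[
|Y(\zeta)-Y(\zeta')|=O(\delta t).
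\]
In particular both heights are $O(t)$, and $|\zeta-\zeta'|=O(\delta+t)$. By \eqref{eq:XY} and the uniform continuity of $\beta$, the heights differ by at most $\eta t/2$ when $\delta$ and $t_0$ are small. Since $|y'|\le t^2$, the lemma follows.
\end{proof}

We now define the family. Fix smooth functions $\rho,\tilde\rho\colon[0,1]\to[0,1]$ supported in $(0,1)$, such that $\max\tilde\rho=1$ and $\rho=1$ on an open interval containing the support of $\tilde\rho$. Fix $\kappa\in(0,1]$. Choose integers $0=j_0<j_1<\cdots$ and heights $\tau_\ell>0$ with $\tau_{\ell+1}\le\tau_\ell/4$. The $\ell$-th \emph{block} is $E_\ell=\{j_{\ell-1}+1,\dots,j_\ell\}$.

Let $J_j=[\frac1{j+1},\frac1j]$. For $a\in[0,1]^\NN$ define
\[
\gamma_a(x)=(-1)^j\,\tau_\ell\,(\rho+\kappa a_j\tilde\rho)\bigl(j(j+1)x-j\bigr)\qquad(x\in J_j,\ j\in E_\ell),
\]
and put $\gamma_a=0$ elsewhere. The bumps alternate in sign, and the $j$-th has height $\tau_\ell(1+\kappa a_j)$. Write $g_a=g_{\gamma_a}$ and $F_a=F_{\gamma_a}$.

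Let $\V$ be a $C^\infty$-neighbourhood of $F$, and choose $r$ such that it contains a $C^r$-neighbourhood. On the $\ell$-th block the $C^{r+\ell}$-norm of $\gamma_a$ is at most a constant, depending on $r+\ell$, times $\tau_\ell j_\ell^{2(r+\ell)}$. So there are constants $c_\ell>0$, depending only on $\V$, $\ell$ and the data fixed above, such that the condition
\begin{equation}\label{eq:adm}
\tau_\ell\, j_\ell^{2(r+\ell)}\le c_\ell\qquad\text{for all }\ell
\end{equation}
makes $a\mapsto F_a$ a continuous family of $C^\infty$ cascades in $\V$. We always impose \eqref{eq:adm}. The maps $F_a$ equal $F$ near $\OO$.

An \emph{$L$-realisation} is a triple $(a,G,h)$ in which $G\colon B\to\RR^2$ is $L$-Lipschitz and realises $F_a$ by means of $h$. Nothing else is assumed about $G$. In particular, its periodic points need not be hyperbolic.

\begin{prop}\label{prop:key}
For each $L\ge1$ there is a constant $C_L$, independent of the blocks and heights, such that the $L$-realisations can be divided into countably many classes with the following property. For each class and all sufficiently large $\ell$, any two members $(a,G,h)$ and $(a',G',h')$ of the class satisfy
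\[
\|G-G'\|\le\tau_\ell^{C_L}\quad\Longrightarrow\quad|a_j-a'_j|\le\tfrac14\ \text{ for all }j\in E_\ell .
\]
\end{prop}

\begin{proof}
Take $\delta,t_0,C$ from Lemma~\ref{lem:shadow} with $\eta=\kappa/4$, and put $C_L=2C\log(L+1)+1$.

\emph{The classes.} By restricting $h$, we may assume that its domain $D$ is a finite union of rational squares. Indeed, $F_a^k(B)$ lies in the original domain for large $k$, and any set between $F_a^{k+1}(B)$ and $F_a^k(B)$ is forward invariant. Next choose a rational $\omega>0$ such that
\begin{itemize}
\item $|h(z)-h(w)|\le2\omega$ implies $|z-w|<\delta$;
\item $h(D)$ contains the closed disk of radius $3\omega$ about $h(p)$.
\end{itemize}
This is possible by compactness and invariance of domain. Sort the realisations according to $(D,\omega)$. Then sort them by a countable partition of the separable space $C^0(D,\RR^2)$ into sets of diameter at most $\omega$.

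\emph{Transferring orbits.} Take two members of a class with $\|G-G'\|\le t^{C_L}$, where $t=\tau_\ell$. Let $T$ be the least multiple of $e$ with $T\ge C\log(1/t)$. For $x\in[-1,2]$ put $z_k=F_a^k(x,0)\in\Lambda(F_a)$. The point $z_{-T}$ does not depend on $a$, and it tends to $p$ uniformly in $x$ as $\ell\to\infty$.

Comparing $h$ and $h'$ with one fixed member of the class, we find that $|h(z_{-T})-h'(p)|\le3\omega$ for large $\ell$, uniformly over the class. We can therefore define
\[
w_{-T}=(h')^{-1}h(z_{-T}),\qquad w_k=F_{a'}^{k+T}(w_{-T})\in D .
\]
These points depend continuously on $x$. The sequences $h(z_k)$ and $h'(w_k)$ are orbits of $G$ and $G'$ with the same initial point. Hence, for $|k|\le T$ and large $\ell$,
\[
|h'(w_k)-h(z_k)|\le(L+1)^{2T}\|G-G'\|\le(L+1)^{2e}\,t\le\omega .
\]
It follows that $|h'(w_k)-h'(z_k)|\le2\omega$, and so $|w_k-z_k|<\delta$. Thus Lemma~\ref{lem:shadow} applies. It gives a continuous function $x\mapsto x'(x)$ on $[-1,2]$ with $x'(-1)<0$ and $x'(2)>1$.

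\emph{Matching the bumps.} For each $j\le j_\ell$ choose $v_j\in J_j$ such that
\[
(-1)^j\gamma_{a'}(v_j)=
\begin{cases}
t(1+\kappa a'_j)&\text{if }j\in E_\ell,\\
t&\text{if }j\le j_{\ell-1}.
\end{cases}
\]
Let $u_j$ be the least $x$ with $x'(x)=v_j$. Since $v_{j_\ell}<\dots<v_1$, we have $u_{j_\ell}<\dots<u_1$. By Lemma~\ref{lem:shadow},
\begin{equation}\label{eq:match}
|\gamma_a(u_j)-\gamma_{a'}(v_j)|\le\kappa t/4 .
\end{equation}
In particular $(-1)^j\gamma_a(u_j)\ge3t/4$. The bumps in later blocks have height at most $t/2$. Hence $u_j\in J_{m(j)}$ for some $m(j)\le j_\ell$ of the same parity as $j$.

The function $m$ is non-decreasing, and its consecutive values differ. It is therefore a strictly increasing self-map of $\{1,\dots,j_\ell\}$, that is, the identity. For $j\in E_\ell$, \eqref{eq:match} now gives
\[
t(1+\kappa a_j)\ge t(1+\kappa a'_j)-\kappa t/4 ,
\]
so $a_j\ge a'_j-\frac14$. Exchanging the two realisations gives the other inequality.
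\end{proof}

\begin{thm}\label{thm:thin}
Let $F$ be a cascade with a band, let $\V$ be a $C^\infty$-neighbourhood of $F$, and let $\K$ be thin. Then $\V$ contains a cascade, equal to $F$ near $\OO$, which is realised by no member of $\K$.
\end{thm}

\begin{proof}
Write $\K=\bigcup_i\K_i$, where $\K_i$ has metric order zero and consists of $L_i$-Lipschitz maps. Let $H(\K_i,\e)$ be the base-$2$ logarithm of the least number of sets of diameter at most $\e$ needed to cover $\K_i$. Choose a sequence $i(\ell)$ that takes every value infinitely often.

Take $\kappa=1$ and $j_\ell=\lfloor\tau_\ell^{-1/(4(r+\ell))}\rfloor$. We choose the $\tau_\ell$ inductively, so small that \eqref{eq:adm} holds, that $j_\ell\ge2j_{\ell-1}$, and that
\[
H\bigl(\K_i,\tau_\ell^{C_{L_i}}\bigr)\le j_\ell/4\qquad\text{for }i=i(\ell).
\]
The last condition can be met because the left side is $\tau_\ell^{-o(1)}$ as $\tau_\ell\to0$.

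Give $\{0,1\}^\NN$ the fair coin-tossing measure. Fix $i$ and one class of $L_i$-realisations. Let $A$ be the set of $a\in\{0,1\}^\NN$ that occur in this class with some $G\in\K_i$. By Proposition~\ref{prop:key}, for all large $\ell$ with $i(\ell)=i$, the elements of $A$ have at most $2^{j_\ell/4}$ different restrictions to $E_\ell$. Since $E_\ell$ has at least $j_\ell/2$ elements, $A$ has outer measure at most $2^{-j_\ell/4}$. Hence $A$ is null.

There are only countably many such sets $A$. So for almost every $a$, no member of $\K$ realises $F_a$.
\end{proof}

\subsection{Construction of the Conjugacies}

\begin{thm}\label{thm:turb}
Let $F$ be a finite cascade with a band and let $\V$ be a $C^\infty$-neighbourhood of $F$. There is a continuous map $s\mapsto F^{(s)}$ from $\RR^\NN$ to $\V$ such that:
\begin{enumerate}
\item[(a)] if $s-s'$ is bounded, then $F^{(s)}$ and $F^{(s')}$ are conjugate by a homeomorphism of $B$;
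\item[(b)] for each Lipschitz map $G$, the set of $s$ for which $G$ realises $F^{(s)}$ is meagre.
\end{enumerate}
\end{thm}

\begin{proof}
Let $P_N$ be the last saddle. By Lemma~\ref{lem:adjust}(b) we may assume that the band lies in $W^u(P_1)\cap W^s(P_N)$. We use the notation of Subsection~\ref{sub:family}.

\emph{Step 1: The future of $W$.} The set $W^u(P_N)\setminus P_N$ lies in the basin of the sink, which is open. If $W$ is narrow, the orbit of every point of $W\setminus\{y=0\}$ leaves the chart at $q$ close to a fixed compact part of this set. Hence $W\setminus\{y=0\}$ lies in the basin of the sink of $F$.

\emph{Step 2: The past of $W$.} Put
\[
\Gamma=\Lambda(F)\cup\bigcup_{k\ge0}F^k(\partial B).
\]
This set is closed and its complement is forward invariant. Neither branch of $W^s_{\mathrm{loc}}(p)\setminus\{p\}$ meets $\Lambda(F)$, because no chain leads to $P_1$ from another class and $P_1$ has no homoclinic points. The sets $F^k(\partial B)$ are compact, pairwise disjoint and locally finite outside $\Lambda(F)$, and none contains $p$. By connectedness, neither branch is contained in $\Gamma$.

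So on each side of $p$ the contracting axis has a point, with coordinate $X_\pm$, that has a neighbourhood disjoint from $\Gamma$. Iterate these neighbourhoods by $F^e$. For some $\kappa\in(0,\frac15)$ and all large $k$, we obtain strips disjoint from $\Gamma$ which cross the chart at $p$, and on which the contracting coordinate ranges over $\lambda^kX_\pm[1-5\kappa,1+5\kappa]$.

Shrink $W$, and rescale its coordinates, so that $\alpha/\alpha(0,0)\in[1-\kappa,1+\kappa]$. By \eqref{eq:XY}, for each choice of sign there are arbitrarily small $t>0$ such that
\begin{equation}\label{eq:gap}
\{(x,y)\in W:(1-\kappa)t\le\pm y\le(1+2\kappa)t\}\cap\Gamma=\emptyset .
\end{equation}
Construct the family $F_a$ with this $\kappa$ and with blocks $E_j=\{j\}$. Choose each $\tau_j$ among the values of $t$ for which \eqref{eq:gap} holds with sign $(-1)^{j+1}$.

\emph{Step 3: Changing one height.} Let $J'_j\subset\inter J_j$ be a compact interval on which the term $\rho$ equals $1$, and whose interior contains the support of the term $\tilde\rho$. Let $R_j$ be the part of the strip \eqref{eq:gap}, for $t=\tau_j$, that lies over $J'_j$. Over $J'_j$, all the curves $y=-\gamma_a(x)$ stay in a fixed compact range of heights interior to $R_j$. Let $\psi_j(y)$ be a smooth function that equals $1$ near this range and is supported in the interior of the range of heights of $R_j$.

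Given $a$ and $a'$, define maps over $J_j$ by
\[
\Phi_j(x,y)=\bigl(x,\,y+\psi_j(y)(\gamma_{a'}-\gamma_a)(x)\bigr),\qquad
\Psi_j=g_{a'}\circ\Phi_j^{-1}\circ g_a^{-1},
\]
and extend them by the identity. When $|a_j-a'_j|$ is small these are diffeomorphisms, and they tend to the identity as $a_j-a'_j\to0$. Over $J_j$ we have
\begin{equation}\label{eq:factor}
g_{a'}=\Psi_j\circ g_a\circ\Phi_j .
\end{equation}
The map $\Phi_j$ is supported in $R_j$. The map $\Psi_j$ is the identity on a neighbourhood of $\{y=0\}$ that is independent of $a$ and $a'$. So $\Psi_j$ is supported in two fixed compact rectangles over $J'_j$, and preserves each of them. By Step~1 they lie in the basin of the sink.

Define
\[
h_j=
\begin{cases}
F^{-k}\circ\Phi_j^{-1}\circ F^k&\text{on }F^{-k}(W),\ k\ge0,\\
F^k\circ\Psi_j\circ F^{-k}&\text{on }F^k(W),\ k\ge1,\\
\mathrm{id}&\text{elsewhere.}
\end{cases}
\]
The rectangle $R_j$ is connected and disjoint from $\Gamma$, so it lies in $\inter F^K(B)\setminus F^{K+1}(B)$ for a single $K$. It therefore has exactly $K$ successive preimages, all in $\inter B$, and the first line is well defined. The forward images of the two rectangles supporting $\Psi_j$ converge to the sink, and their diameters tend to zero. Hence $h_j$ is a homeomorphism of $B$.

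For the same reasons, $h_j$ tends uniformly to the identity as $a_j-a'_j\to0$. Choose $\e_j>0$ such that $|a_j-a'_j|\le\e_j$ implies $\|h_j-\mathrm{id}\|\le2^{-j}$.

\emph{Step 4: Changing all heights.} Suppose $|a_j-a'_j|\le\e_j$ for every $j$. The maps $h_j$ move pairwise disjoint sets of points, and $\|h_j-\mathrm{id}\|\to0$. Their finite compositions therefore converge uniformly, as do the inverses, to a homeomorphism $h$ of $B$. On the part of $W$ over $J_j$, \eqref{eq:factor} gives
\[
F_{a'}\circ h=F\circ g_{a'}\circ\Phi_j^{-1}=F\circ\Psi_j\circ g_a=h\circ F_a .
\]
Everywhere else $F_a=F_{a'}=F$, and the relation $h\circ F=F\circ h$ follows from the definition of $h$. Thus $h$ conjugates $F_a$ to $F_{a'}$.

Choose $\e_j$-Lipschitz homeomorphisms $\theta_j\colon\RR\to(0,1)$, and put $F^{(s)}=F_a$ with $a_j=\theta_j(s_j)$. We have shown that $F^{(s)}$ and $F^{(s')}$ are conjugate when $\sup_j|s_j-s'_j|\le1$. Subdividing the segment from $s$ to $s'$ gives (a).

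For (b), apply Proposition~\ref{prop:key} with $G'=G$. The parameters $a$ for which $G$ realises $F_a$ lie in countably many sets of the form
\[
\{a:|a_j-a^0_j|\le\tfrac14\text{ for all }j\ge j^0\}.
\]
Each of these is nowhere dense in $(0,1)^\NN$, and $s\mapsto a$ is a homeomorphism from $\RR^\NN$ onto $(0,1)^\NN$.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:band} there is a finite cascade $F$ with a band arbitrarily close to $F_0$. Finite cascades form a $C^1$-open set of zero-entropy maps. Property (i) follows from Theorem~\ref{thm:thin}.

Suppose that conjugacy on $\V$ were classifiable by countable structures. Compose the classifying map with the family of Theorem~\ref{thm:turb}. By part (a) and Theorem~\ref{thm:hjorth}, the maps $F^{(s)}$ would be conjugate to one another for a comeagre set of $s$. This contradicts part (b), and proves (ii).
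\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Take a short arc of $\mathcal W$ at the given map. Its endpoints have different Jacobians. By (R2) and Lemma~\ref{lem:cross}, there is a quadratic finite cascade arbitrarily near this arc with a heteroclinic tangency. By Lemma~\ref{lem:adjust}(c) with $k=1$, every open $C^1$-neighbourhood of it contains a finite cascade with a band. Properties (i) and (ii) follow as in the previous proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bdry}]
Apply Theorem~\ref{thm:thin} to a map in $\I^+$ with a band, as provided by Theorem~\ref{thm:band}.
\end{proof}

\begin{rmk}
The same argument shows that if a finite cascade has a tangency of order at least $r$, then all its $C^r$-neighbourhoods have properties (i) and (ii). In particular, a finite cascade is either Morse--Smale or has infinitely many moduli in the sense of \cite{HMT}.
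\end{rmk}

\begin{rmk}\label{rmk:sphere}
Extend a finite cascade with a band to a diffeomorphism of the sphere, so that the complement of $B$ lies in the basin of one hyperbolic source. The conjugacies of Theorem~\ref{thm:turb} fix $\partial B$ pointwise. They extend to the sphere by pulling back, and the extension is continuous at the source. Hence topological conjugacy of $C^\infty$ Axiom~A diffeomorphisms of $S^2$ is not classifiable by countable structures, even for those with no cycles and a finite non-wandering set.
\end{rmk}

\appendix
\section{Thin Sets and Full Families}\label{app}

For a set $\K$ of maps $B\to\RR^2$, let $H(\K,\e)$ be the base-$2$ logarithm of the least number of sets of uniform diameter at most $\e$ that cover $\K$. We say that $\K$ has \emph{metric order at most $\theta$} if $H(\K,\e)=O(\e^{-\theta})$, and \emph{metric order zero} if this holds for every $\theta>0$. A set of Lipschitz maps is \emph{thin} if it is a countable union of sets of metric order zero. Subdividing further, we can always assume that each of these sets is uniformly Lipschitz.

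\begin{prop}
The following sets are thin, as is any countable union of them:
\begin{enumerate}
\item[(a)] a family of Lipschitz maps that depends on finitely many real parameters, and is locally H\"older in the parameter for the uniform norm;
\item[(b)] a $\sigma$-compact subset of $C^\infty(B,\RR^2)$;
\item[(c)] the set of all real-analytic maps $B\to\RR^2$.
\end{enumerate}
On the other hand, for every $\theta>0$ the whole space $\HH$ is a countable union of sets of metric order at most $\theta$.
\end{prop}

\begin{proof}
In (a), over a small compact set of parameters we have $H(\K,\e)=O(\log(1/\e))$. By the theorem of Kolmogorov and Tikhomirov \cite{KT}, a $C^r$-bounded set of maps on $B$ has metric order at most $2/r$. This proves the last assertion. It also proves (b), since a compact subset of $C^\infty$ is bounded in every $C^r$. For (c), the maps that extend holomorphically, with bound $n$, to the complex $1/n$-neighbourhood of $B$ are bounded in every $C^r$, by Cauchy's estimates.
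\end{proof}

The last assertion shows that Theorem~\ref{thm:main}(i) fails for every positive metric order.

\begin{rmk}
The appendix of \cite{HMT} is phrased for families that are merely continuous in the $C^2$-topology. Some further hypothesis, such as the $C^1$ dependence assumed in the introduction there, is necessary. For any finite $r\ge1$, the $C^r$-closure of a small $C^{r+1}$-ball is compact and convex. By the Hahn--Mazurkiewicz theorem it is the image of a single path that is continuous in the $C^r$-topology. Theorem~\ref{thm:main} shows that in the $C^\infty$-topology continuity alone does suffice.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Open} J.~Buzzi, N.~Chandgotia, M.~Foreman, S.~Gao, F.~Garc\'ia-Ramos, A.~Gorodetski, F.~Le Ma\^itre, F.~Rodr\'iguez-Hertz and M.~Sabok, \emph{Open questions in descriptive set theory and dynamical systems}, arXiv:2305.00248.

\bibitem{CLM} A.~de Carvalho, M.~Lyubich and M.~Martens, \emph{Renormalization in the H\'enon family, I: universality but non-rigidity}, J. Stat. Phys. \textbf{121} (2005), 611--669.

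\bibitem{Conley} C.~Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conference Series \textbf{38}, Amer. Math. Soc., 1978.

\bibitem{FG} M.~Foreman and A.~Gorodetski, \emph{Anti-classification results for smooth dynamical systems}, arXiv:2206.09322.

\bibitem{GST} J.-M.~Gambaudo, S.~van Strien and C.~Tresser, \emph{H\'enon-like maps with strange attractors: there exist $C^\infty$ Kupka--Smale diffeomorphisms on $S^2$ with neither sinks nor sources}, Nonlinearity \textbf{2} (1989), 287--304.

\bibitem{GTS} S.~Gonchenko, D.~Turaev and L.~Shilnikov, \emph{Homoclinic tangencies of arbitrarily high orders in conservative and dissipative two-dimensional maps}, Nonlinearity \textbf{20} (2007), 241--275.

\bibitem{Hartman} P.~Hartman, \emph{On local homeomorphisms of Euclidean spaces}, Bol. Soc. Mat. Mexicana (2) \textbf{5} (1960), 220--241.

\bibitem{HMT} P.~Hazard, M.~Martens and C.~Tresser, \emph{Infinitely many moduli of stability at the dissipative boundary of chaos}, Trans. Amer. Math. Soc. \textbf{370} (2018), 27--51; arXiv:1709.01045.

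\bibitem{Hjorth} G.~Hjorth, \emph{Classification and Orbit Equivalence Relations}, Math. Surveys and Monographs \textbf{75}, Amer. Math. Soc., 2000.

\bibitem{KT} A.~N.~Kolmogorov and V.~M.~Tikhomirov, \emph{$\e$-entropy and $\e$-capacity of sets in function spaces}, Uspekhi Mat. Nauk \textbf{14} (1959), no.~2, 3--86.

\bibitem{LM} M.~Lyubich and M.~Martens, \emph{Renormalization in the H\'enon family, II: the heteroclinic web}, Invent. Math. \textbf{186} (2011), 115--189.

\bibitem{dMvS} W.~de Melo and S.~van Strien, \emph{Diffeomorphisms on surfaces with a finite number of moduli}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 415--462.

\bibitem{MT} D.~Mints and D.~Turaev, \emph{High order tangencies, paratangencies, and universal dynamics}, arXiv:2611.29561.

\bibitem{Palis} J.~Palis, \emph{A differentiable invariant of topological conjugacies and moduli of stability}, Ast\'erisque \textbf{51} (1978), 335--346.

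\bibitem{Peng} B.~Peng, \emph{Anti-classification results for conjugacy of diffeomorphisms on manifolds}, arXiv:2505.09491.

\bibitem{Shub} M.~Shub, \emph{Global Stability of Dynamical Systems}, Springer, 1987.

\bibitem{Sternberg} S.~Sternberg, \emph{On the structure of local homeomorphisms of Euclidean $n$-space, II}, Amer. J. Math. \textbf{80} (1958), 623--631.

\end{thebibliography}
\end{document}
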